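\documentclass[11pt]{article}
\usepackage[scale=0.8]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{noitemsep}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newenvironment{proofclaim}[1][Proof of claim]{\begin{proof}[#1]}{\end{proof}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Equitable degenerate colouring of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex colouring of a graph is \emph{equitable} if any two of its classes have sizes within one of each other, and \emph{$d$-degenerate} if all its classes induce $d$-degenerate subgraphs.

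We prove that a graph of maximum degree at most $\Delta$ has an equitable $d$-degenerate $k$-colouring as soon as $(d+1)k\ge \Delta+1$. The bound is sharp for all $d$ and $k$, and it settles a conjecture of Zhang and Zhang. The conjecture was known for $d=0$, where it is the Hajnal--Szemer\'edi theorem, and for $d=1$, where it is the recently proved conjecture of Wu, Zhang, and Li on equitable tree colourings. Our proof is self-contained and treats all $d\ge0$ at once.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Graphs in this paper are finite and simple. We regard a \emph{$k$-colouring} of a graph $G$ as a partition of $V(G)$ into $k$ possibly empty sets, its \emph{colour classes}. It is \emph{proper} if all classes are independent, and \emph{equitable} if any two classes have sizes within one of each other. Answering a question of Erd\H{o}s~\cite{E1964}, Hajnal and Szemer\'edi~\cite{HS1970} showed that $G$ has a proper equitable $k$-colouring for each $k\ge\Delta(G)+1$. Shorter proofs are due to Kierstead and Kostochka~\cite{KK2008} and, very recently, to DeBiasio~\cite{D2026}.

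Fewer colours should suffice if the classes are only required to be sparse. In a \emph{tree colouring}, a notion going back to Chartrand, Kronk, and Wall~\cite{CKW1968}, every class must induce a forest. Wu, Zhang, and Li predicted that this halves the number of colours in the Hajnal--Szemer\'edi theorem.

\begin{conj}[Wu, Zhang, and Li~\cite{WZL2013}]\label{conj:tree}
A graph $G$ has an equitable tree $k$-colouring for each integer $k\ge(\Delta(G)+1)/2$.
\end{conj}

Early work dealt with special classes, such as graphs of small degeneracy~\cite{CGSWW2017,ZNLL2021}. Gao, Lo, and Shan~\cite{GLS2026} found equitable tree $k$-colourings for $k\ge(\Delta+2)/2$ in all graphs with maximum degree at most $\Delta$ and at least $3\Delta^4$ vertices. Conjecture~\ref{conj:tree} has since been proved in full by Niu and Zhang~\cite{NZ2026} and by Gao and Shan~\cite{GS2026}. Both proofs use a feature special to forests: the three paths joining three vertices of a tree have a common vertex.

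Proper colourings and tree colourings are the first two cases of a more general notion. A graph is \emph{$d$-degenerate} if none of its nonempty subgraphs has minimum degree above $d$, and a colouring is \emph{$d$-degenerate} if all its classes induce such graphs. A theorem of Lov\'asz~\cite{L1966} implies that $G$ has a $d$-degenerate $k$-colouring whenever $(d+1)k\ge\Delta(G)+1$. Zhang and Zhang conjectured that the colouring can always be chosen equitable.

\begin{conj}[Zhang and Zhang~\cite{ZZ2021}]\label{conj:degenerate}
For every integer $d\ge0$, a graph $G$ has an equitable $d$-degenerate $k$-colouring for each integer $k\ge(\Delta(G)+1)/(d+1)$.
\end{conj}

They verified this for several families of sparse graphs, including the $(d+1)$-degenerate graphs. For $d\ge2$, the best general result that we know of is due to Gao, Lo, and Shan~\cite{GLS2026} and requires $k\ge\Delta(G)/d+1$. They remarked that a new idea would be needed even to come within an additive constant of the conjectured bound. We prove Conjecture~\ref{conj:degenerate} in full.

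\begin{thm}\label{thm:main}
Let $d\ge0$ and $k\ge1$ be integers. Every graph $G$ with $\Delta(G)\le(d+1)k-1$ has an equitable $d$-degenerate $k$-colouring.
\end{thm}

The degree bound cannot be raised for any $d$ and $k$, since every $k$-colouring of $K_{(d+1)k+1}$ has a class containing $K_{d+2}$. We do not assume the cases $d=0$ and $d=1$, so the argument also gives a new proof of Conjecture~\ref{conj:tree}.

As in~\cite{KK2008,GLS2026,NZ2026,GS2026}, we record possible moves of vertices in a digraph on the colour classes and study its accessible classes. Those papers obtain exchange properties for a special subfamily of the accessible classes. Our first new ingredient is a stronger induction hypothesis, which gives these properties for \emph{all} accessible classes and leaves us free to recolour their union in any way. We use this freedom to minimise the number of edges inside the accessible classes. The second ingredient is a discharging argument that turns this minimality into an exact count.

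\subsection{Structure of the paper}

Section~\ref{sec:property} sets up the stronger statement and derives the properties of an extremal colouring of a smallest counterexample to it. Section~\ref{sec:proof} contains the discharging argument and the proof of Theorem~\ref{thm:main}.

\subsection{Notation}

Let $H$ be a loopless multigraph, $S\subseteq V(H)$ and $v\in V(H)$. We abbreviate $S\cup\{v\}$ to $S+v$ and $S\setminus\{v\}$ to $S-v$. The multigraph induced on $S$ is $H[S]$, and $H-v=H[V(H)-v]$. We write $e_H(S)$ for the number of edges of $H[S]$, and $d_H(v,S)$ for the number of edges joining $v$ to $S-v$. These quantities, the degree $d_H(v)$ and the maximum degree $\Delta(H)$ all count edges with multiplicity. A directed path may consist of a single vertex.

\section{Properties of a colouring with one uncoloured vertex}\label{sec:property}

Fix integers $d\ge0$ and $s\ge1$, and put
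\[
r=d+1.
\]
We shall arrange that all colour classes have size exactly $s$. For proper colourings this is usually done by adding a small clique; here we need a clique with multiple edges. A \emph{padded graph} is the disjoint union of a simple graph, whose vertices are called \emph{real}, and a possibly empty set of \emph{dummy} vertices, any two of which are joined by exactly $r$ parallel edges. An induced submultigraph of a padded graph is again a padded graph.

Let $H$ be a padded graph. A set $S\subseteq V(H)$ is \emph{sparse} if every nonempty $X\subseteq S$ has a vertex $v$ with $d_H(v,X)\le r-1$. Equivalently, $S$ contains at most one dummy vertex and its real vertices induce a $d$-degenerate graph. Subsets of sparse sets are sparse. A \emph{full colouring} of a vertex set, or of the multigraph induced on it, is a partition into sparse classes of size exactly $s$. For $S\subseteq V(H)$, let
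\[
S^\circ=\{v\in S\colon v\text{ is real}\}
\quad\text{and}\quad
S^*=\{v\in S^\circ\colon d_H(v,S)\ge r-1\}.
\]
The set $S^*$ plays the same role as its namesake in~\cite{GLS2026}, although the definition is different.

\begin{fact}\label{fact:sparse}
Let $S$ be a sparse set in a padded graph $H$, and let $v\in V(H)\setminus S$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $d_H(v,S)\le r-1$, then $S+v$ is sparse.\label{sp:a}
\item If $v$ is real and $d_H(v,S^*)\le r-1$, then $S+v$ is sparse.\label{sp:b}
\item If $v$ is real, $d_H(v,S^*)=r$ and $w\in S^*$ is adjacent to $v$, then $S-w+v$ is sparse.\label{sp:c}
\end{enumerate}
\end{fact}

\begin{proof}
Suppose that a nonempty set $X\subseteq S+v$ induces minimum degree at least $r$. Since $S$ is sparse, $v\in X$, and so $d_H(v,S)\ge r$. This gives~\ref{sp:a}. If $v$ is real, then each of its neighbours in $X$ is real and is joined to $v$ by a single edge, so it belongs to $S^*$. This gives~\ref{sp:b}. As $(S-w)^*\subseteq S^*-w$, statement~\ref{sp:c} follows from~\ref{sp:b}.
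\end{proof}

We now describe the statement to be proved by induction. For $k\ge1$, a \emph{$k$-configuration} is a triple $(H,z,Y)$, where $H$ is a padded graph on $ks+1$ vertices, $z$ is a real vertex and $Y$ is a nonempty subset of $V(H)-z$, such that
\begin{enumerate}[label={\rm(C\arabic*)}]
\item $\Delta(H-z)\le rk-1$;\label{C1}
\item $d_H(v)\le rk-1$ for all $v\in V(H)\setminus Y$;\label{C2}
\item $H-z$ has a full colouring.\label{C3}
\end{enumerate}
It is \emph{solvable} if $H-y$ has a full colouring for some $y\in Y$. Thus we must colour $z$, and in return may discard one vertex of $Y$. The important point is that a vertex of $Y$ may have degree $rk$, provided that it is adjacent to $z$. We will show that all configurations are solvable. The next lemma explains why this is enough.

\begin{lem}\label{lem:setting-up}
Let $k\ge1$ and suppose that every $k$-configuration is solvable. Then every padded graph $G$ on $ks$ vertices with $\Delta(G)\le rk-1$ has a full colouring.
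\end{lem}

\begin{proof}
We use induction on the number of edges between real vertices. By the degree bound, $G$ has at most $k$ dummy vertices. So if all real vertices are isolated, we may put the dummy vertices in distinct classes and fill up the classes arbitrarily.

Otherwise, let $z$ be a real vertex that is not isolated, and form $H$ from $G$ by adding an isolated real vertex $y$. By induction, $H-z$ has a full colouring. Hence $(H,z,\{y\})$ is a $k$-configuration, and so $H-y=G$ has a full colouring.
\end{proof}

Call a $k$-configuration \emph{critical} if it is not solvable, but every $k'$-configuration with $1\le k'<k$ is solvable. For the rest of this section, let $(H,z,Y)$ be a critical $k$-configuration. A set $X\subseteq V(H)$ is \emph{completable} if $X-y$ has a full colouring for some $y\in X\cap Y$. In particular, $V(H)$ is not completable.

The following lemma describes a situation in which we could pass to a smaller configuration.

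\begin{lem}\label{lem:reduction}
Let $V(H)=P\cup Q$ be a partition with $Y\subseteq P$ and $|P|=ps$ for an integer $1\le p<k$, and let $u\in Q^\circ$. Then the following statements cannot all hold:
\begin{enumerate}[label={\rm(R\arabic*)}]
\item $d_H(v,P+u)\ge rp$ for all $v\in Q$;\label{R1}
\item $P+v$ is completable for every $v\in Q-u$ with $d_H(v,P)<rp$;\label{R2}
\item $P+v$ is completable for at least one $v\in Q-u$.\label{R3}
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that they all hold. Put $k'=k-p$, so that $1\le k'<k$ and $|Q|=k's+1$. Let
\[
Y'=\{v\in Q-u\colon P+v\text{ is completable}\},
\]
which is nonempty by~\ref{R3}. We check that $(H[Q],u,Y')$ is a $k'$-configuration.

Since $Q\cap Y=\emptyset$, every $v\in Q$ has $d_H(v)\le rk-1$. Hence~\ref{R1} gives $\Delta(H[Q-u])\le rk'-1$, which is~\ref{C1}. Lemma~\ref{lem:setting-up}, applied with $k'$, then gives~\ref{C3}. Every $v\in Q\setminus Y'$ satisfies $d_H(v,P)\ge rp$, by~\ref{R1} if $v=u$ and by~\ref{R2} otherwise. So $d_H(v,Q)\le rk'-1$ for these vertices, which is~\ref{C2}.

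By criticality, $Q-v$ has a full colouring for some $v\in Y'$. As $P+v$ is completable, so is $V(H)$, a contradiction.
\end{proof}

Let $\varphi$ be a full colouring of $H-z$. A vertex $v$ is \emph{movable} to a class $V$ if $v\notin V$ and $d_H(v,V)\le r-1$; then $V+v$ is sparse by Fact~\ref{fact:sparse}\ref{sp:a}. Let $\cD$ be the digraph on the classes of $\varphi$ in which $UV$ is an arc when some vertex of $U$ is movable to $V$. Any such vertex is a \emph{representative} of the arc. A class is a \emph{root} if it meets $Y$, and is \emph{accessible} if $\cD$ has a directed path from it to a root.

Let $\cP=V_1\ldots V_\ell$ be a directed path ending at a root. To \emph{shift along $\cP$}, choose a representative $v_i$ of $V_iV_{i+1}$ for each $i<\ell$ and a vertex $v_\ell\in V_\ell\cap Y$, then move $v_i$ to $V_{i+1}$ for each $i<\ell$ and discard $v_\ell$. The class $V_1$ loses $v_1$, and every other class is still sparse and of size $s$. Filling the vacancy in $V_1$ gives the following.

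\begin{fact}\label{fact:shift}
Let $P$ be a union of classes of $\varphi$ that includes all classes of some directed path from $V$ to a root. If $v\notin P$ and $V+v$ is sparse, then $P+v$ is completable.
\end{fact}

Let $\cA$ be the family of accessible classes, and put
\[
A=\bigcup_{V\in\cA}V,\qquad B=V(H)\setminus A,\qquad a=|\cA|,\qquad b=k-a.
\]
Then $Y\subseteq A$, $z\in B$, $a\ge1$ and $|B|=bs+1$. We call $\varphi$ \emph{minimal} if $a$ is as small as possible among all full colourings of $H-z$ and, subject to this, $\sum_{V\in\cA}e_H(V)$ is as small as possible. The second quantity, which is in the spirit of~\cite{L1966}, is also used in~\cite{GS2026}. Note, however, that we minimise $a$, whereas~\cite{GLS2026,NZ2026,GS2026} maximise it.

A vertex $w\in W\in\cA$ is \emph{fixed} if $w\notin Y$ and $w$ is not movable to any class in $\cA\setminus\{W\}$. All classes on a directed path to a root are accessible, so a shift never moves or discards a fixed vertex.

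The next lemma collects what we need about a minimal colouring. Statements~\ref{p:fixed}--\ref{p:bound} are counterparts of \cite[Lemma~2.4(f)--(h)]{GLS2026}, which build on~\cite{KK2008}; Lemma~\ref{lem:reduction} is what makes them available on the whole of $\cA$. The count that derives~\ref{p:bound} from~\ref{p:clique} is taken from those papers, in the form given for $d=1$ in~\cite{GS2026,NZ2026}.

\begin{lem}\label{lem:properties}
Let $(H,z,Y)$ be a critical $k$-configuration and let $\varphi$ be a minimal full colouring of $H-z$. Then:
\begin{enumerate}[label={\rm(\alph*)}]
\item $b\ge1$, and for all $x\in B$ and $V\in\cA$, the set $A+x$ is not completable, $V+x$ is not sparse and $d_H(x,V)\ge r$;\label{p:blocked}
\item every full colouring of $A$ has at least $\sum_{V\in\cA}e_H(V)$ edges inside its classes;\label{p:edges}
\item $|B^\circ|\ge b|V^\circ|+1$ for all $V\in\cA$;\label{p:size}
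\item if $x\in B^\circ$, $w\in W\in\cA$ and $W-w+x$ is sparse, then $w$ is fixed;\label{p:fixed}
\item if $W\in\cA$ and distinct $x,x'\in B^\circ$ with $d_H(x,W)=d_H(x',W)=r$ have a common neighbour in $W$, then $x$ and $x'$ are adjacent;\label{p:clique}
\item $a<rb$.\label{p:bound}
\end{enumerate}
\end{lem}

\begin{proof}
Proof of~\ref{p:blocked}: No vertex of $B-z$ is movable to an accessible class, as its own class would then be accessible. Nor is $z$, by Fact~\ref{fact:shift} with $P=V(H)-z$. Since $B\cap Y=\emptyset$, it follows from~\ref{C2} that
\[
d_H(x,B)\le rk-1-ra=rb-1\quad\text{for all }x\in B.
\]
As $B\ne\emptyset$, we have $1\le b<k$. For each $x\in B$, Lemma~\ref{lem:setting-up} now gives a full colouring of $B-x$, so $A+x$ is not completable. By Fact~\ref{fact:shift}, $V+x$ is not sparse for any $V\in\cA$.

\medskip
Proof of~\ref{p:edges}: Extend a given full colouring of $A$ to a full colouring $\psi$ of $H-z$, using the classes of $\varphi$ on $B-z$. Suppose that a class inside $B$ is accessible with respect to $\psi$, and take a directed path from it to a root. All roots lie inside $A$. Let $x$ be a representative of the arc of this path that leaves its last class inside $B$. Then Fact~\ref{fact:shift}, applied to $\psi$, shows that $A+x$ is completable, contrary to~\ref{p:blocked}. So all accessible classes of $\psi$ lie inside $A$. By the minimality of $a$, they are precisely the $a$ classes inside $A$, and~\ref{p:edges} follows from the second condition in the choice of $\varphi$.

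\medskip
Proof of~\ref{p:size}: If $B$ has no dummy vertex, then $|B^\circ|=bs+1$ and we are done. If $B$ has a dummy vertex, then by~\ref{p:blocked} it has a neighbour in $V$, so $|V^\circ|=s-1$. Each of the $b$ classes inside $B$ has at least $s-1$ real vertices, and $z$ is real. Hence $|B^\circ|\ge b(s-1)+1$.

\medskip
Proof of~\ref{p:fixed}: Put $W'=W-w+x$. Replacing $W$ by $W'$ gives a full colouring of $A+x-w$, so $w\notin Y$ by~\ref{p:blocked}. Let $\cE$ consist of the classes in $\cA\setminus\{W\}$ that have a directed path to a root in $\cD-W$. If $w$ were movable to a class in $\cE$, then $(A\setminus W)+w$ would be completable by Fact~\ref{fact:shift}. Adding the class $W'$ would make $A+x$ completable. Hence $w$ is not movable to any class in $\cE$.

Choose a directed path $\cP$ from $W$ to a root, together with a shift along it, and let $m$ be the vertex that leaves $W$ in this shift. All classes of $\cP$ other than $W$ are in $\cE$. So $m$ either lies in $Y$ or is movable to a class in $\cE$, and therefore $m\ne w$.

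Suppose now that $w$ is movable to some $V\in\cA\setminus\{W\}$. Let $\cR$ be the family of classes that can be reached from $V$ by a directed path in $\cD[\cA]-W$, and let $R$ be their union. Since $V\notin\cE$, we have $\cR\cap\cE=\emptyset$. In particular, $\cR$ contains no root and no class of $\cP$. By the definition of $\cR$,
\begin{equation}\label{eq:closed}
d_H(v,U)\ge r\quad\text{for all }v\in R\text{ and }U\in\cA\setminus(\cR\cup\{W\}).
\end{equation}
We claim that also
\begin{equation}\label{eq:closedW}
d_H(v,W+x)\ge r\quad\text{for all }v\in R.
\end{equation}
Suppose that this fails for $v$, and take a directed path $U_1\ldots U_j$ within $\cR$ such that $U_1=V$ and $v\in U_j$. Shift along $\cP$, move $w$ to $U_1$, move a representative of $U_iU_{i+1}$ to $U_{i+1}$ for each $i<j$, and move both $x$ and $v$ to $W$. Each $U_i$ loses one of its vertices and gains a vertex movable to it. The class $W$ becomes $W'-m+v$, which has size $s$ and is sparse by Fact~\ref{fact:sparse}\ref{sp:a}, because $W'-m\subseteq W+x$. Thus $A+x$ is completable, contrary to~\ref{p:blocked}. This proves~\eqref{eq:closedW}.

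We apply Lemma~\ref{lem:reduction} with
\[
P=A\setminus R,\qquad Q=R\cup B,\qquad p=a-|\cR|,\qquad u=x.
\]
Here $Y\subseteq P$ and $1\le p<k$. Statement~\ref{R1} holds on $B$ by~\ref{p:blocked}, and on $R$ by~\eqref{eq:closed} and~\eqref{eq:closedW}. Since $P$ includes all classes of $\cP$, Fact~\ref{fact:shift} shows that $P+v$ is completable whenever $v\in R$ is movable to $W$. By~\ref{p:blocked} and~\eqref{eq:closed}, every $v\in Q$ with $d_H(v,P)<rp$ is of this kind, so~\ref{R2} holds. Finally, $V$ is accessible but not in $\cE$, so a directed path from $V$ to a root exists and must contain $W$. The class preceding $W$ on it belongs to $\cR$. Hence some vertex of $R$ is movable to $W$, and~\ref{R3} holds. This contradicts Lemma~\ref{lem:reduction}, so $w$ is fixed.

\medskip
Proof of~\ref{p:clique}: Suppose that $x$ and $x'$ are not adjacent, and let $w\in W$ be a common neighbour. Then $w$ is real, and $W'=W-w+x$ is sparse by Fact~\ref{fact:sparse}\ref{sp:a}. By~\ref{p:fixed}, $w$ is fixed. We apply Lemma~\ref{lem:reduction} with
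\[
P=A-w+x,\qquad Q=B-x+w,\qquad p=a,\qquad u=w.
\]
We have $Y\subseteq P$, as $w\notin Y$. The set $W'+w=W+x$ is not sparse by~\ref{p:blocked}, so $d_H(w,W')\ge r$. Since $w$ is fixed, this gives $d_H(w,P)\ge ra$. Every $v\in B-x$ has $d_H(v,P+w)\ge d_H(v,A)\ge ra$. Hence~\ref{R1} holds.

Consider any $v\in B-x$ with $d_H(v,W')\le r-1$. Shift along a directed path from $W$ to a root. The vertex $m$ that leaves $W$ is not the fixed vertex $w$, so we may replace $W-m$ by the sparse set $W'-m+v$ of size $s$. This shows that $P+v$ is completable. By~\ref{p:blocked}, every $v\in B-x$ with $d_H(v,P)<ra$ satisfies $d_H(v,W')\le r-1$, so~\ref{R2} holds. Also $d_H(x',W')=r-1$, so~\ref{R3} holds. This contradicts Lemma~\ref{lem:reduction}.

\medskip
Proof of~\ref{p:bound}: Suppose that $\cA$ has a subfamily $\cA'$ of exactly $rb$ classes. For $x\in B^\circ$, let $\cA'(x)=\{V\in\cA'\colon d_H(x,V)=r\}$. By~\ref{C2} and~\ref{p:blocked},
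\[
rk-1\ge d_H(x)\ge d_H(x,B)+ra+\bigl(rb-|\cA'(x)|\bigr),
\]
so $|\cA'(x)|\ge d_H(x,B)+1$. Let $x$ give weight $1/(d_H(x,B)+1)$ to each of its neighbours in the classes of $\cA'(x)$. Then $x$ gives away at least $r$ in total, all of it to real vertices. By~\ref{p:clique}, the vertices that give weight to any one vertex $w$ form a clique in $H[B]$. If there are $c\ge1$ of them, then each gives at most $1/c$, so $w$ receives at most $1$. Using~\ref{p:size}, we obtain
\[
r|B^\circ|\le\sum_{V\in\cA'}|V^\circ|\le rb\cdot\frac{|B^\circ|-1}{b}<r|B^\circ|,
\]
a contradiction.
\end{proof}

\section{Equitable $d$-degenerate colourings}\label{sec:proof}

We keep $d$, $r$ and $s$ as in Section~\ref{sec:property}, and prove the following.

\begin{thm}\label{thm:configuration}
For every $k\ge1$, every $k$-configuration is solvable.
\end{thm}

Here is the idea. Let $W$ be an accessible class. A real vertex of $B$ has either $r$ fixed neighbours in $W^*$ or at least $r+1$ neighbours in $W^*$. If it pays $r+1$ to each fixed neighbour in $W^*$ and $r$ to each other neighbour in $W^*$, then it pays at least $r(r+1)$ in total. So the vertices of $W^\circ$ receive at least $r(r+1)b$ on average, and we seek the opposite bound.

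The difficulty comes from movable vertices, which may have few neighbours in $A$ and hence many in $B$. In a suitable subfamily of $\cA$, each class $V$ to which a vertex $w\in W^*$ is movable will account for only one extra neighbour of $w$ in $B$, and so for an extra payment of $r$. Since $a<rb$, the vertex $w$ can afford to keep one unit of each such payment. It passes the other $r-1$ units to its neighbours in $V$. These can accept them, because each of them either lies outside $V^*$ and is paid nothing by $B$, or has more than $r$ neighbours in $W$ and correspondingly fewer in $B$.

\begin{proof}[Proof of Theorem~\ref{thm:configuration}]
If the theorem fails, then there is a critical $k$-configuration $(H,z,Y)$ for some $k$. Let $\varphi$ be a minimal full colouring of $H-z$, with the notation of Section~\ref{sec:property}.

Let $\cD^*$ be the digraph on $\cA$ in which $UV$ is an arc when some vertex of $U^*$ is movable to $V$. Let $\cS$ be the vertex set of a strong component of $\cD^*$ that no arc leaves, and put $S=\bigcup_{V\in\cS}V$. The first part of the next claim adapts the rotation argument of \cite[Lemma~2.4(e)]{GLS2026}.

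\begin{claim}\label{claim:tight}
Let $W\in\cS$, and suppose that $w\in W^*$ is movable to $V\in\cA\setminus\{W\}$. Then
\begin{enumerate}[label={\rm(\alph*)}]
\item $V\in\cS$ and $d_H(w,V)=r-1$;\label{t:a}
\item every neighbour $v$ of $w$ in $V^*$ satisfies $d_H(v,W)\ge r+1$.\label{t:b}
\end{enumerate}
\end{claim}

\begin{proofclaim}
By the choice of $\cS$, we have $V\in\cS$, and the arc $WV$ lies on a directed cycle $U_1\ldots U_\ell U_1$ of $\cD^*$ with $U_1=W$ and $U_2=V$. Taking indices modulo $\ell$, choose $u_i\in U_i^*$ movable to $U_{i+1}$, with $u_1=w$. Moving each $u_i$ to $U_{i+1}$ gives a full colouring of $A$, and
\[
e_H(U_{i+1}-u_{i+1}+u_i)\le e_H(U_{i+1})-(r-1)+d_H(u_i,U_{i+1})\le e_H(U_{i+1})
\]
for all $i$. By Lemma~\ref{lem:properties}\ref{p:edges}, equality holds throughout. Taking $i=1$ gives~\ref{t:a}.

For~\ref{t:b}, suppose that $d_H(v,W)\le r$. As $v$ and $w$ are adjacent, we have $d_H(v,W-w)\le r-1$ and $d_H(w,V-v)=r-2$. Hence exchanging $v$ and $w$ gives a full colouring of $A$. Since $w\in W^*$ and $v\in V^*$,
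\[
e_H(W-w+v)\le e_H(W)\quad\text{and}\quad e_H(V-v+w)\le e_H(V)-1,
\]
contrary to Lemma~\ref{lem:properties}\ref{p:edges}.
\end{proofclaim}

Let every vertex of $S^\circ$ start with charge zero, and apply the following rules.
\begin{enumerate}[label={\rm(D\arabic*)}]
\item For each $W\in\cS$, every $x\in B^\circ-z$ gives $r+1$ to each of its fixed neighbours in $W^*$, and $r$ to each of its other neighbours in $W^*$.\label{D1}
\item Whenever $W\in\cS$ and $w\in W^*$ is movable to $V\in\cA\setminus\{W\}$, the vertex $w$ passes $1$ to each of its $r-1$ neighbours in $V$.\label{D2}
\end{enumerate}
By Claim~\ref{claim:tight}\ref{t:a}, rule~\ref{D2} only redistributes charge within $S^\circ$. Let $\mu(v)$ be the final charge of $v\in S^\circ$.

\begin{claim}\label{claim:lower}
We have $\sum_{v\in S^\circ}\mu(v)\ge r(r+1)b|S^\circ|$.
\end{claim}

\begin{proofclaim}
Let $W\in\cS$ and $x\in B^\circ-z$. Lemma~\ref{lem:properties}\ref{p:blocked} and Fact~\ref{fact:sparse}\ref{sp:b} give $d_H(x,W^*)\ge r$. If equality holds, then all $r$ neighbours of $x$ in $W^*$ are fixed, by Fact~\ref{fact:sparse}\ref{sp:c} and Lemma~\ref{lem:properties}\ref{p:fixed}. So in every case $x$ gives at least $r(r+1)$ to $W$. By Lemma~\ref{lem:properties}\ref{p:size}, there are at least $b|W^\circ|$ choices for $x$. Summing over $W\in\cS$ proves the claim.
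\end{proofclaim}

\begin{claim}\label{claim:upper}
Every $v\in S^\circ$ satisfies $\mu(v)\le r(r+1)b$, and the inequality is strict if $v$ is adjacent to~$z$.
\end{claim}

\begin{proofclaim}
Let $V\in\cS$ be the class of $v$. If $v\notin V^*$, then $v$ gets nothing from~\ref{D1}, and at most $1$ from each of its neighbours in $A$ by~\ref{D2}. So~\ref{C1} and Lemma~\ref{lem:properties}\ref{p:bound} give
\[
\mu(v)\le r(a+b)-1<r(r+1)b.
\]

Assume from now on that $v\in V^*$. For $W\in\cA\setminus\{V\}$, put $j_W=d_H(v,W)-r$. Then $j_W\ge-1$ by Claim~\ref{claim:tight}\ref{t:a}. All sums below are over the $a-1$ classes $W\in\cA\setminus\{V\}$. By~\ref{C1},
\begin{equation}\label{eq:degreeB}
d_H(v,B-z)\le(rk-1)-(r-1)-\sum_W(r+j_W)=rb-\sum_Wj_W.
\end{equation}
Let $g_W$ be the charge that $v$ receives from vertices of $W$ under~\ref{D2}, minus the charge that it passes to them. The vertex $v$ passes charge to $W$ only if $j_W=-1$. By Claim~\ref{claim:tight}\ref{t:b}, it receives charge from $W$ only if $j_W\ge1$. Therefore
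\begin{equation}\label{eq:gain}
g_W\le
\begin{cases}
-(r-1)&\text{if }j_W=-1,\\
0&\text{if }j_W=0,\\
r+j_W&\text{if }j_W\ge1.
\end{cases}
\end{equation}

\noindent\textbf{Case 1: $v$ is fixed.}
Here $j_W\ge0$ for all $W$, so~\eqref{eq:gain} gives $g_W\le(r+1)j_W$. By~\eqref{eq:degreeB},
\[
\mu(v)=(r+1)d_H(v,B-z)+\sum_Wg_W\le r(r+1)b+\sum_W\bigl(g_W-(r+1)j_W\bigr)\le r(r+1)b.
\]
A fixed vertex is not in $Y$. So if $v$ is adjacent to $z$, then~\ref{C2} gives $d_{H-z}(v)\le rk-2$. In this case~\eqref{eq:degreeB} is strict, and hence so is the bound on $\mu(v)$.

\medskip
\noindent\textbf{Case 2: $v$ is not fixed.}
By~\eqref{eq:gain}, we have $g_W-rj_W\le1$ for all $W$. This is immediate for $j_W\in\{-1,0\}$, and for $j_W\ge1$ it follows from $r+j_W-rj_W=1-(r-1)(j_W-1)$. Now~\eqref{eq:degreeB} and Lemma~\ref{lem:properties}\ref{p:bound} give
\[
\mu(v)=r\,d_H(v,B-z)+\sum_Wg_W\le r^2b+\sum_W(g_W-rj_W)\le r^2b+a-1<r(r+1)b.\qedhere
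\]
\end{proofclaim}

The vertex $z$ is real, so by Lemma~\ref{lem:properties}\ref{p:blocked} it has a neighbour in $S^\circ$. Claim~\ref{claim:upper} therefore gives $\sum_{v\in S^\circ}\mu(v)<r(r+1)b|S^\circ|$, which contradicts Claim~\ref{claim:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ has $n\ge1$ vertices. Put $r=d+1$ and $s=\lceil n/k\rceil$, and add $ks-n\le k-1$ dummy vertices to $G$. The resulting padded graph has $ks$ vertices and maximum degree at most $rk-1$. By Theorem~\ref{thm:configuration} and Lemma~\ref{lem:setting-up}, it has a full colouring. Each of the $k$ classes contains at most one dummy vertex. Deleting the dummy vertices leaves a $d$-degenerate $k$-colouring of $G$ in which every class has size $s-1$ or $s$.
\end{proof}

We close with a comment on the degrees inside the classes. Under the hypothesis of Theorem~\ref{thm:main}, the theorem of Lov\'asz~\cite{L1966} gives $k$ classes that induce maximum degree at most $d$. This stronger conclusion cannot always be combined with equitability: for $d=1$ and $k=2$, the Petersen graph is a counterexample (see~\cite{BL2016}). Our argument does not control the maximum degree inside the classes. In particular, it does not decide whether the forests in the case $d=1$ can always be chosen to be unions of paths, as Zhang and Niu~\cite{ZN2020} showed for graphs on at most $4k$ vertices.

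\end{document}
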